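# The Optimal Redundancy–Time Trade-off for Nearest Larger/Smaller Value and Range Minimum Queries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jo, Kim, Sadakane and Satti encode all previous/next smaller/larger value queries on an array of length $n$ with constant query time and $O(n\log\log n/\log n)$ bits of redundancy. They ask for smaller redundancy and for a redundancy–time trade-off. We determine the trade-off. For every subfamily of the queries and every redundancy $2\le r\le n$, the optimal cell-probe query time with $w$-bit words is $\Theta(1+\log(n/r)/\log w)$. On the word RAM we obtain time $O(t)$ with redundancy $O(n/\log^t n+n^{1-c})$. Both the upper and the lower bound improve the best known results even for classical range minimum queries.

## 1. Introduction

For an array $A[1..n]$, the query $\mathsf{PSV}(i)$ returns the nearest position to the left of $i$ with a strictly smaller value, if there is one. The queries $\mathsf{NSV}$ (next smaller), $\mathsf{PLV}$ (previous larger) and $\mathsf{NLV}$ (next larger) are analogous. The query $\mathsf{RMin}(i,j,k)$ returns the position of the $k$-th leftmost minimum of $A[i..j]$, or of the rightmost minimum if there are fewer than $k$. The query $\mathsf{RMax}$ is analogous.

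A *problem* is a nonempty subfamily of $\{\mathsf{PSV},\mathsf{NSV},\mathsf{PLV},\mathsf{NLV}\}$ together with one of three array classes: permutations, arrays without equal neighbours, or all arrays. We include the range queries that the subfamily determines. These are the rightmost minimum with $\mathsf{PSV}$, the leftmost minimum with $\mathsf{NSV}$, all of $\mathsf{RMin}$ with both, and likewise for maxima. The classical range minimum problem (RMQ) is $\{\mathsf{PSV}\}$ on permutations.

Two arrays are *equivalent* if they give the same answers. Let $N_n$ be the number of equivalence classes. An encoding has *redundancy* $r$ if it always uses at most $\log N_n+r$ bits and answers queries without access to $A$. Logarithms are binary, algorithms are deterministic, and bounds are worst-case.

### Previous results

Jo, Kim, Sadakane and Satti [1], extending [2–7], showed that for every problem

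$$\log N_n=n\log\mu-\Theta(\log n)\tag{1}$$

with an explicit constant $\mu$. For the full family, $\mu$ is $8$, $6+4\sqrt2$ and $7+4\sqrt2$ on the three classes. Their data structures have constant query time and redundancy $O(n\log\log n/\log n)$. They pose two open problems: reduce this redundancy, and prove trade-offs between redundancy and time.

More is known for RMQ. Navarro and Sadakane [8], using Pătraşcu's technique [9], achieve time $O(t)$ with redundancy $n/(\frac{\log n}{t})^t$, apart from lookup tables. Liu and Yu [10] proved $r\ge n/w^{O(t^2\log^2t)}$, and Liu [11] improved this to $r\ge n/w^{O(t\log^2t)}$. For rank queries on bit vectors, the trade-off was settled by Pătraşcu and Viola [12] and Yu [13].

### New results

**Theorem 1.** Fix any problem. In the cell-probe model with word size $w\ge\log n$, for every $2\le r\le n$, the optimal query time at redundancy $r$ is
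$$\Theta\!\left(1+\frac{\log(n/r)}{\log w}\right).$$
If the problem contains $\mathsf{PSV}$, the lower bound holds for the time of $\mathsf{PSV}$ queries alone, and also for that of rightmost-minimum queries alone.

**Theorem 2.** There is a constant $c>0$ with the following property. For every problem and every $t\ge1$, there is a word-RAM data structure ($w=\Theta(\log n)$) with query time $O(t)$ that uses
$$\log N_n+O\!\left(n/\log^t n+n^{1-c}\right)$$
bits, including all lookup tables.

For example, all six queries on general arrays take constant time in $n\log(7+4\sqrt2)+O(n/\log^t n)$ bits, for any constant $t$. No constant-time structure has redundancy $n/(\log n)^{\omega(1)}$. For $w=\Theta(\log n)$ the comparison with earlier work is as follows.

| Quantity | Previously | This paper |
|---|---|---|
| Full family, redundancy at constant time | $O(n\log\log n/\log n)$ [1] | $n/\mathrm{polylog}\,n$, optimal |
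| RMQ, redundancy lower bound at time $t$ | $n/(\log n)^{O(t\log^2t)}$ [11] | $n/(\log n)^{O(t)}$ |
| RMQ, redundancy at time $O(t)$, excluding tables | $n/(\frac{\log n}{t})^t$ [8, 9] | $2+n/(\log n)^t$ |
| RMQ, probes at constant redundancy | $\Omega(\frac{\log n}{(\log\log n)^3})$ and $O(\log n)$, see [11] | $\Theta(\frac{\log n}{\log\log n})$ |

We make no claim about preprocessing time.

### Methods

The lower bound uses geometrically spaced scales, as in [12], and hard queries along long paths of the underlying tree, as in [10]. It replaces round elimination by one application of Talagrand's convex distance inequality [14]. That inequality allows its weights to depend on the point. This handles the main obstacle in [10, 11], which is that the hard queries depend on the input.

The upper bound stores a range min-max tree [8] in spill-over form [9]. Following Yu [13], we obtain degree $w^{\Omega(1)}$ by decomposing the joint distribution of a node's children into product sets. Yu uses polynomial approximations of binomial coefficients. We instead use an adaptive dyadic decomposition, in the spirit of Li and El Gamal [15], which needs only a weak continuity estimate. This lets us handle two correlated stacks, their minima, and ties.

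## 2. Arrays as random walks

By reversing or negating the array, we may assume that the family contains $\mathsf{PSV}$.

For $\{\mathsf{PSV},\mathsf{NLV}\}$, break ties by making later entries smaller. This changes no answer. On permutations, $\mathsf{PSV}$ and $\mathsf{NSV}$ determine each other, as do $\mathsf{PLV}$ and $\mathsf{NLV}$. So this case has the same equivalence classes as the full family on permutations, and it inherits both bounds from that case.

Up to symmetry, five families remain. Set $d=1$ for $\{\mathsf{PSV}\}$ and $\{\mathsf{PSV},\mathsf{NSV}\}$. Set $d=2$ for $\{\mathsf{PSV},\mathsf{PLV}\}$, $\{\mathsf{PSV},\mathsf{NSV},\mathsf{PLV}\}$ and the full family. Superscripts $\alpha\le d$ denote coordinates, and $\|\cdot\|$ is the maximum norm.

### 2.1 Steps and keys

Scan $A$ with a stack. At position $i$, pop all entries of value at least $A[i]$, then push $i$. The *height* $D_i^1$ is the number of entries beneath $i$. The *tie bit* $\beta_i^1$ is 1 if an entry of value equal to $A[i]$ was popped. Define $D_i^2,\beta_i^2$ symmetrically for larger values.

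A coordinate is *flagged* if the family contains both of its queries and the class is not permutations. We set the tie bits of unflagged coordinates to 0. The *key* of position $i$ is $e_i=2D_i+\beta_i$.

The *step* at $i\ge2$ consists of the displacement $\delta=D_i-D_{i-1}$ and the tie bits. For $d=2$ the possible steps are:

- *Descents*, with $\delta=(-k,1)$ and $k\ge0$. If $k\ge1$ and coordinate 1 is flagged, $\beta^1$ may be 0 or 1. All other tie bits are 0.
- *Ascents*, with $\delta=(1,-k)$, symmetrically.
- For general arrays, one *repeat*, with $\delta=0$ and all flagged tie bits equal to 1.

For $d=1$ there is a single ascent $\delta=1$, and there are descents $\delta=-k$ as above. The repeat is a separate step only for general arrays with a flagged coordinate.

A string of steps is *valid* if all partial sums of its displacements are nonnegative. Part (a) below restates the succession rules of [1].

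**Lemma 3.**

(a) Equivalence classes correspond bijectively to valid strings of length $n-1$.

(b) Each query reduces to $O(1)$ of the following operations on one coordinate of the keys:

- *search*: find the nearest position to the left or right of a given position whose key is below a given threshold;
- *range*: find the minimum key of an interval, its multiplicity, and its $k$-th occurrence.

*Proof.* (b) Consider coordinate 1. A single key, and hence a height, is read by a range operation. The entry directly beneath $q$ is $\mathsf{PSV}(q)$, and it is the last $j<q$ with $e_j<2D_q$.

Entry $q$ is popped by the first later position of height at most $D_q$, and all positions in between have larger values. The popping position has value $A[q]$ if it has height $D_q$ and is a tie. Otherwise it has a smaller value. So when $\mathsf{NSV}$ is in the family, $\mathsf{NSV}(q)$ is the first $j>q$ with $e_j<2D_q+1$.

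In an interval, the positions of least height have nonincreasing values, and every other position has a larger value than the last of them. That last position is the rightmost minimum. For $\mathsf{RMin}$, let $z$ be the least key in the interval. If $z$ is odd, the minima of $A$ are the occurrences of $z$. If $z$ is even, they are the last occurrence of $z$ and the subsequent occurrences of $z+1$.

(a) By (b), the string determines the answers. Conversely, $\mathsf{PSV}$ determines the heights. A flagged tie bit $\beta_i^1$ is 1 exactly when $i$ pops an entry $q$ with $\mathsf{NSV}(q)\ne i$. Coordinate 2 is symmetric. Finally, every valid string is realized by choosing each new value either in the appropriate gap between stack values or, for a tie, equal to the appropriate stack value. ∎

### 2.2 A distribution on steps

Put $\theta_\alpha=1+\sqrt2$ if $\alpha$ is flagged and $\theta_\alpha=2$ otherwise. Let $\vartheta=\prod_\alpha\theta_\alpha$, and give a step the weight $\prod_\alpha\theta_\alpha^{\delta^\alpha}$.

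For $k\ge1$, exactly $(\theta_\alpha-1)^2$ steps have $\delta^\alpha=-k$. Moreover,
$$1+(\theta-1)^2\sum_{k\ge1}\theta^{-k}=\theta=(\theta-1)^2\sum_{k\ge1}k\theta^{-k}.$$
Hence descents and ascents each have total weight $\vartheta$, and the weighted mean displacement is zero. The total weight is $2\vartheta$, plus 1 if the repeat exists. In every case this is the constant $\mu$ of (1) found in [1].

Divide the weights by $\mu$, and let $\pi$ be the law of independent steps. A string $X$ of length $\ell$ and total displacement $\Delta(X)$ has

$$\pi(X)=\mu^{-\ell}\prod_\alpha\theta_\alpha^{\Delta^\alpha(X)}.\quad\text{In particular, }\pi(X)\ge\mu^{-\ell}\text{ if }X\text{ is valid.}\tag{2}$$

Let $S_k$ be the partial sums under $\pi$, and let $P_\ell(v)=\Pr[S_\ell=v]$. We use three standard estimates.

**(W1)** $P_\ell(v)=O(\ell^{-d/2})$ and $|P_\ell(v)-P_\ell(v')|=O(\|v-v'\|\,\ell^{-(d+1)/2})$.

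Differences of displacements generate $\mathbb Z^d$. So the characteristic function has modulus at most $e^{-\Omega(\|x\|^2)}$ on its fundamental cube, and Fourier inversion gives both bounds.

**(W2)** For $\rho\ge1$ and any interval $I$ of length $\rho$, both $\Pr[\max_{1\le k\le\ell}S_k^\alpha\le\rho]$ and $\Pr[\min_{1\le k\le\ell}S_k^\alpha\in I]$ are $O(\rho/\sqrt\ell)$.

This follows from Nagaev's theorem [16]: for i.i.d. centred steps with finite third moment, the distribution function of the normalized maximum is uniformly within $O(\ell^{-1/2})$ of the half-normal one.

**(W3)** $\Pr[\max_{k\le\ell}\|S_k\|>R]=O(e^{-\Omega(R/\sqrt\ell)})$.

This is Doob's inequality applied to $\exp(\pm cS_k^\alpha/\sqrt\ell)$ for a small constant $c$, since the steps have geometric tails.

## 3. The lower bound

### 3.1 Hard strings

In this section "height" means the first coordinate of the partial sum. A pair of times $(\xi,\tau)$ is *true* in a string if $\xi\ge0$ is the last time before $\tau$ whose height is smaller than the height at $\tau$. A true pair is thus a $\mathsf{PSV}$ answer.

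Let $L$ be large, and let $Z$ be the power of 4 in $(L^{1/4}/4,L^{1/4}]$. A *scale* is a power of two $k$ with $Z^{1/2}\le k\le Z^{3/4}$.

**Lemma 4.** There is a set $G$ of at least $\mu^L/L^{O(1)}$ valid strings of length $L$, each with $Z$ *marked* true pairs, with the following property. For every scale $k$, the set $G$ has a partition into $2^{O(k\log L)}$ classes such that, for each class, at most $2^{-k}|G|$ strings of $G$ have at least half of their marked pairs true in some single member of the class.

*Proof.* **Ladder times.** Consider the infinite walk under $\pi$. Let $\tau_0$ be the first time the height equals $\lfloor L^{1/3}\rfloor$. Let $\tau_{j+1}$ be the first time after $\tau_j$ with a smaller height than at $\tau_j$.

Negative jumps are geometric. By memorylessness, the drop in height from $\tau_j$ to $\tau_{j+1}$ is independent of $T_j=\tau_{j+1}-\tau_j$. So the $T_j$ are i.i.d., and they are independent of the walk up to $\tau_0$ together with all heights at the times $\tau_j$.

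For a centred walk of finite variance, $\Pr[T_j>x]=\Theta(x^{-1/2})$ [17, §XII.7]. Therefore, for $\Lambda\ge1$,

$$\Pr[T_1+\dots+T_g>\Lambda]\le g\,\mathbb E[\min(T_1,\Lambda)]/\Lambda=O(g/\sqrt\Lambda).\tag{3}$$

The Kolmogorov–Rogozin inequality [18] states the following. If each of $m$ independent variables avoids any given interval of length $\Lambda$ with probability at least $\gamma$, then their sum lies in any such interval with probability $O((m\gamma)^{-1/2})$. Here we may take $\gamma=\min(\Pr[T_1=1],\Pr[T_1>\Lambda+1])=\Omega(\Lambda^{-1/2})$. So for every interval $I$ of length $\Lambda$,

$$\Pr[T_1+\dots+T_m\in I]=O(\Lambda^{1/4}/\sqrt m).\tag{4}$$

For a scale $k$, put $m=Z/k$, $g=m/C_1$ and $\Lambda=C_0g^2$. Choose the constant $C_0$ so that (3) is at most $2^{-8}$. Then choose a constant power of two $C_1$ so that (4) is at most $2^{-24}$.

Divide the indices $0,\dots,Z-1$ into consecutive groups of size $g$. A group is *long* if its $T_j$ sum to more than $\Lambda$. More than a quarter of the groups are long with probability at most $2^{Z/g}2^{-2Z/g}\le2^{-\sqrt Z}$.

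**The set $G$.** By (1) there are at least $\mu^L/L^{O(1)}$ valid strings of length $L$. Discard those that

1. end at height above $\log^2L$;
2. contain a step with $\|\delta\|>\log^2L$;
3. never reach height $\lfloor L^{1/3}\rfloor$.

By (2), each rule discards at most $\mu^LL^{-\omega(1)}$ strings. For rule 1, each such string has probability at least $2^{\log^2L}\mu^{-L}$. For rule 2, use the geometric tails. For rule 3, the walk leaves $[0,L^{1/3}]$ with probability $\Omega(1)$ in every $\lceil L^{2/3}\rceil$ steps.

Every remaining string has $\tau_Z\le L$. Discard also those in which more than a quarter of the groups are long at some scale. By (2) this loss is again negligible. Finally, keep only the strings with the most common value of $(\tau_0,\tau_Z)$. This is $G$.

For $0\le j<Z$, mark the true pair $(\xi_j,\tau_j)$. Here $\xi_j$ is the last time before $\tau_0$ whose height is below the height at $\tau_j$. It exists by validity. The height rises by at most one per step, so $\xi_0>\xi_1>\cdots$.

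**The partition.** To the group $\{j,\dots,j+g-1\}$ associate the rectangle $[\xi_{j+g-1},\xi_j]\times[\tau_j,\tau_{j+g}]$. Classify strings by their list of rectangles. There are $2^{O(k\log L)}$ classes.

Fix a class. Call an index $j<Z$ a *hit* for a walk if its pair $(\xi_j,\tau_j)$ exists and lies in the class's rectangle of a group that is not long.

Suppose half the marked pairs of $X\in G$ are true in a member $Y$ of the class. Such a pair satisfies $\xi<\tau_0\le\tau<\tau_Z$. Being true in $Y$, it must have $\xi=\xi_i(Y)$ and $\tau_i(Y)\le\tau<\tau_{i+1}(Y)$ for some $i<Z$. Distinct marked pairs give distinct $i$, and at most $Z/4$ indices $i$ lie in long groups. So $X$ has at least $Z/4$ hits.

We bound the $\pi$-probability of this event. Condition on the walk up to $\tau_0$ and on the heights at all $\tau_j$. This fixes all $\xi_j$. The rectangles have disjoint first projections, so a hit at $j$ requires $\tau_j$ to lie in one fixed interval of length at most $\Lambda$. For $j\ge m$, given $\tau_0,\dots,\tau_{j-m}$, this has probability at most $2^{-24}$.

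If there are $Z/4$ hits, some residue class modulo $m$ contains $k/4$ hits among its $k$ indices. At least $k/8$ of them are not its first index. The probability is therefore at most $m2^k2^{-3k}$. By (2), the number of such $X$ is at most $\mu^Lm2^{-2k}\le2^{-k}|G|$. ∎

### 3.2 Proof of the lower bound in Theorem 1

We use Talagrand's inequality [14] in the following form. Let $\mathcal A,\mathcal B$ be subsets of a finite product probability space. Suppose that for each $x\in\mathcal A$ there is a nonzero vector $v\ge0$ such that $\sum_{c:\,x_c\ne y_c}v_c\ge u\|v\|_2$ for all $y\in\mathcal B$. Then $\Pr[\mathcal A]\Pr[\mathcal B]\le e^{-u^2/4}$.

At least one probe is necessary, so we may assume $n/r\ge w^C$ for a large constant $C$.

**Inputs.** Let $L=\lfloor\sqrt{n/r}\rfloor$ and $b=\lfloor(n-1)/L\rfloor$, so that $r,L=O(b)$. Let $\mathcal X$ consist of all concatenations of $b$ strings from $G$, padded to length $n-1$ by a fixed valid string. These strings are valid, and each has $bZ$ marked pairs.

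Identify each input with its memory contents, and put the uniform measure on all memory contents. By (2), $N_n\le\mu^{n-1}$, and hence

$$\Pr[\mathcal X]\ge2^{-O(r+w+L+b\log L)}\ge2^{-O(bw)}.\tag{5}$$

Say that $X$ is *close to* $Y$ if at least three quarters of the marked pairs of $X$ are true in $Y$. In that case, at least half of the $b$ constituent strings have at least half of their pairs true. Take the product of the partitions from Lemma 4 at scale $k$, and write $K=bk$. We obtain:

> $(*)$ $\mathcal X$ has a partition into $2^{O(wK)}$ classes such that, for each class, at most $2^b2^{-kb/2}|\mathcal X|\le2^{-K/4}|\mathcal X|$ inputs are close to some member of it.

**Certificates.** The statement $\mathsf{PSV}(\tau)=\xi$ is verified by one $\mathsf{PSV}$ query. It is also verified by two range queries: the rightmost minimum of $[\xi+1,\tau]$ is $\tau$, and that of $[\xi,\tau]$ is $\xi$.

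Let $t$ be twice the query time. We may assume $t\le w$, since otherwise the bound holds. Each marked pair of $X$ has a *certificate* of at most $t$ cells: the pair is true in every input that agrees with $X$ on those cells. The *load* of a cell in $X$ is the fraction of the $bZ$ certificates that contain it. The loads sum to at most $t$.

**A gap in the loads.** Let $W$ be the power of two in $[w^4,2w^4)$. Suppose for contradiction that $W^{16t}\le Z^{1/4}$. Then $(*)$ applies to $K_i=bZ^{1/2}W^i$ for all $0\le i\le16t$.

For each $X$ there is an $i<8t$ such that the cells with load in $(1/K_{2i+2},1/K_{2i}]$ have total load at most $1/8$. Call the cells of larger load *heavy* and those of smaller load *light*. There are at most $tK_{2i}$ heavy cells.

Fix the most common $i$, and then the most common list of addresses and contents of the heavy cells. Let $\mathcal W$ be the resulting set of inputs, and put $K=K_{2i+1}$. An address takes $O(w)$ bits, so
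$$|\mathcal W|\ge2^{-O(twK_{2i})}|\mathcal X|\ge2^{-O(K/w^2)}|\mathcal X|.$$

**Two large sets that are far apart.** Let $\mathcal B$ be the largest intersection of $\mathcal W$ with a class of $(*)$. Let $\mathcal A$ consist of the members of $\mathcal W$ that are close to no member of $\mathcal B$. Then $|\mathcal A|\ge|\mathcal W|-2^{-K/4}|\mathcal X|\ge|\mathcal W|/2$. With (5), this gives

$$\Pr[\mathcal A]\Pr[\mathcal B]\ge2^{-O(wK)}.\tag{6}$$

Take $X\in\mathcal A$, and let $v$ be its vector of loads restricted to the light cells. Then $\|v\|_2^2\le t/(WK)$.

For any $Y\in\mathcal B$, more than a quarter of the certificates of $X$ contain a cell where $X$ and $Y$ differ. So the differing cells have total load more than $1/4$. None of them is heavy, so the light ones have total load at least $1/8$. Talagrand's inequality gives
$$\Pr[\mathcal A]\Pr[\mathcal B]\le\exp\!\left(-\frac{WK}{256t}\right)\le\exp(-w^3K/256).$$
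This contradicts (6). Hence $W^{16t}>Z^{1/4}$, that is, $t=\Omega(\log(n/r)/\log w)$. ∎

## 4. Three tools for the upper bound

The *profile* of a nonempty string is $F=(m,c)$, where $m^\alpha=\min_{k\ge1}(2S_k^\alpha+\beta_k^\alpha)$ is its least relative key and $c^\alpha$ is the multiplicity of that key. Let $P_\ell(\Delta,F)$ be the probability that a string of length $\ell$ has displacement $\Delta$ and profile $F$.

**Lemma 5 (continuity).** For all $\Delta$ and all $\rho\ge1$, with $\eta=\rho/\sqrt\ell$,
$$\sum_F\Big(P_\ell(\Delta,F)-\min_{\|\Delta'-\Delta\|\le\rho}P_\ell(\Delta',F)\Big)=O(\ell^{-d/2}\eta^{1/4}).$$

*Proof.* By (W1) we may assume that $\eta$ is below a small constant, which forces $\ell$ to be large. Put $R=\eta^{1/4}\sqrt\ell\ge\rho$ and $b=\lceil\eta^{3/4}\ell\rceil\le\ell/2$. Write the string as $X'X''$ with $|X''|=b$.

Call $X'$ *safe* if $\|\Delta-\Delta(X')\|\le R$ and, in each coordinate, it ends more than $4R$ above its least nonempty partial sum. Call $X''$ *calm* if all its partial sums have norm at most $4R$. If $X'$ is safe and $X''$ is calm, then $X'X''$ has the same profile as $X'$.

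Suppose $X''$ has displacement $v$ with $\|v\|\le2R$ and is not calm. Then a prefix of its first half, or a suffix of its second half, has a sum of norm above $2R$. Since $R/\sqrt b=\Theta(\eta^{-1/8})$, (W3) bounds the probability of either event by $O(\eta)$. Given that half, the other half has the required displacement with probability $O(b^{-d/2})$.

Combining this with (W1), for safe $X'$ and $\|\Delta'-\Delta\|\le\rho$ we get
$$\Pr[X''\text{ calm},\ \Delta(X'')=\Delta'-\Delta(X')]\ge P_b(\Delta-\Delta(X'))-\zeta,\qquad\zeta=O(b^{-d/2}\eta^{5/8}).$$
The right side does not depend on $\Delta'$. Summing over safe $X'$ bounds the expression in the lemma by
$$\zeta\Pr[X'\text{ safe}]+\Pr[X'\text{ unsafe},\ S_\ell=\Delta].$$

By (W1), $\Pr[X'\text{ safe}]=O(R^d\ell^{-d/2})$. So the first term is $O(\ell^{-d/2}\eta^{3/8})$.

The event in the second term implies one of two things. Either $\|\Delta(X'')\|>R$, or in some coordinate all suffix sums of $X'$ of length at most $\ell/4$ are at most $4R$. By (W3) and (W2), these have probability $O(\eta^{1/4})$. They do not involve the first $\lfloor\ell/4\rfloor$ steps. So requiring $S_\ell=\Delta$ contributes a further factor $O(\ell^{-d/2})$. ∎

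The next lemma is the carry technique of Dodis, Pătraşcu and Thorup [19].

**Lemma 6 (packing).** Let $R_1,\dots,R_q\le2^{O(\kappa)}$. Digits $u_i\in[0,R_i)$ can be encoded as an integer below $(1+2^{-\kappa})^{2q}\prod R_i$, so that each digit is determined by $O(1)$ windows of $O(\kappa)$ bits at fixed positions.

*Proof.* If $\prod R_i\le2^{3\kappa}$, use ordinary mixed radix. Otherwise merge neighbouring digits so that $2^{3\kappa}\le R_i\le2^{O(\kappa)}$. Put $C_0=1$, $c_0=0$ and
$$b_i=\lfloor\log(R_iC_{i-1})\rfloor-\kappa,\qquad E_i=\lfloor2^{b_i}/C_{i-1}\rfloor,\qquad C_i=\lceil R_i/E_i\rceil\le2^{\kappa+2}.$$
Write $u_i=c_iE_i+e_i$ with $0\le e_i<E_i$. Store $e_iC_{i-1}+c_{i-1}$ in a field of $b_i$ bits, and place the last carry above all fields. Then $u_i$ is determined by two consecutive fields. The size bound follows by telescoping
$$2^{b_i}C_i\le C_{i-1}R_i(1+1/E_i)(1+E_i/R_i)\le C_{i-1}R_i(1+2^{-\kappa})^2.\qquad∎$$

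Finally, we use *blind tries* [20]. Given $B$ distinct integers of $O(\lambda)$ bits, record the shape and branching depths of their compacted binary trie. This takes $O(B\log\lambda)$ bits. Following the bits of a query $h$ leads to a member sharing a longest prefix with $h$. The value of that one member, together with $h$ and the trie, determines the rank of $h$.

## 5. Encoding a block

### 5.1 The invariant

Let $\lambda\le w$ be a large integer. We use three parameters $\log(1/\epsilon)$, $H$ and $\kappa$. They are sufficiently large constant multiples of $\lambda$, chosen in that order. Hidden constants in the counting and mass estimates below do not depend on these multiples.

Any input-independent function from $O(\lambda)$ bits to $O(\lambda)$ bits is evaluated in constant time. This is free in the cell-probe model, and takes a table of $2^{O(\lambda)}$ bits on the RAM.

A step is *short* if $\|\delta\|\le2^\lambda$. A *block* is a string of at most $2^\lambda$ short steps. Build a tree over the block. A node of length $\ell\ge2$ has $\min(\ell,\lceil\sqrt\lambda\rceil)$ children, whose lengths differ by at most one. The leaves are single steps.

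Let $Y_\tau$ be the set of points reachable from 0 by $\tau$ short steps. Define
$$\Phi(\tau,y)=\tau\log\mu-\sum_\alpha y^\alpha\log\theta_\alpha,$$
and let $f(\tau,y)$ be its fractional part.

Consider a node $v$ covering the times $(\tau,\tau']$, and a string leading from $y\in Y_\tau$ to $y'$. By (2), the probability of this string is $2^{\Phi(\tau,y)-\Phi(\tau',y')}$. Put
$$g=\lfloor\Phi(\tau',y')\rfloor-\lfloor\Phi(\tau,y)\rfloor\ge0,\qquad s=\min(g,\kappa),\qquad M=g-s.$$

Given $y$, we will encode the string as a *spill* from a fixed set $U_v(y)$ and a *payload* of $M$ bits. Every spill has a *label* $(y',F)$, which is the endpoint and profile of some string of short steps from $y$. Each string receives a spill with its own label. The *mass* of a spill is $2^M$ times the probability of one string with its label, namely

$$\omega=2^{-s+f(\tau,y)-f(\tau',y')}\in(2^{-s-1},2^{-s+1}).\tag{7}$$

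At an internal node with $B$ children, let $y=y_0,y_1,\dots,y_B=y'$ be the points at the child boundaries. Let $(m_i,c_i)$ be the profile of child $i$, and let $z_i=2y_{i-1}+m_i$ be its least key.

**Proposition 7.** Put $\epsilon_0=\epsilon2^{-\lambda-3}$. For every $v$ and $y$ there is an injective encoding as above in which $U_v(y)$ has total mass at most $(1+\epsilon_0)^{|v|}$, where $|v|$ is the number of nodes in the subtree of $v$. For internal $v$, given $y$, the spill, and access to the payload, the following take constant time.

- **(O1)** Given $i$, find $y_{i-1}$, the spill of child $i$, and the location of that child's payload, which is a substring of the payload of $v$.
- **(O2)** Given $\alpha$ and $h$, find $\{i:z_i^\alpha<h\}$ as a bit mask.
- **(O3)** Given $\alpha$ and an interval of children, find their least key and its multiplicity. Given also $k$, find the child containing the $k$-th occurrence and the rank of that occurrence in the child.

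We first note two consequences of the mass bound, which we apply inductively to the children. Since $|v|<2^{\lambda+1}$, the total mass is at most $1+\epsilon/2$. By (7), $|U_v(y)|\le2^{\kappa+2}$, so a spill has $O(\lambda)$ bits.

Next, let $\widehat P(y,y',F)$ be the total mass of the spills in $U_v(y)$ with label $(y',F)$. By injectivity, it is at least the probability of the strings of short steps with that label. All steps are short with probability at least $1-\epsilon/4$. So for a node of length $\ell$,

$$\sum_{y',F}\big|\widehat P(y,y',F)-P_\ell(y'-y,F)\big|\le\epsilon.\tag{8}$$

We now prove the proposition by induction. At a leaf, use one spill for each short step and an all-zero payload. The mass of a spill is the probability of its step if $M=0$, and is below $2^{1-\kappa}$ otherwise. The total is $1+O(2^{\lambda-\kappa})\le1+\epsilon_0$.

Fix an internal node $v$ and a start $y_0$. A *configuration* is a sequence of child spills, each starting at the endpoint of the previous one. Its mass is the product of their masses. All configurations together have mass at most $(1+\epsilon_0)^{|v|-1}$. We must encode configurations with almost no increase in mass.

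### 5.2 Decomposing configurations into products

Let $\ell$ be the smallest child length. Put $J=\lfloor\frac12\log\ell\rfloor$ if $\ell\ge\lambda^2$, and $J=0$ otherwise. Put $\sigma=2^J$, so that $\sqrt\ell/\lambda\le\sigma\le\sqrt\ell$. Every step has probability at most $1/2$. Hence if $J>0$, every child has $s=\kappa$.

For $0\le j\le J$, partition $Y_\tau$ into *$j$-cells* according to $\lfloor y/2^{J-j}\rfloor$ and $\lfloor2^jf(\tau,y)\rfloor$. These partitions are nested, and $J$-cells are single points.

For one child, let $q(y,y',F)$ be the number of spills with start $y$ and label $(y',F)$. Number these spills $\nu=1,2,\dots$. Let $q_j(y,y',F)$ be the minimum of $q(\cdot,\cdot,F)$ over the $j$-cell of $y$ and the $j$-cell of $y'$. Then $0=:q_{-1}\le q_0\le\dots\le q_J=q$. The *level* of spill number $\nu$ is the $j$ with $q_{j-1}<\nu\le q_j$.

A spill is *exceptional* if some coordinate of $\lfloor y'/\sigma\rfloor-\lfloor y/\sigma\rfloor$, of $\lfloor m/\sigma\rfloor$, or of $c$ exceeds $\lambda^3$ in absolute value. Otherwise it is *ordinary*.

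**Lemma 8.** For each child and each start $y$:

(a) The spills with a given endpoint and a given level $j$ have mass $O(\sigma^{-d}2^{-j/4})$.

(b) The exceptional spills have mass at most $2\epsilon$.

(c) For $0\le k<J$, the spills with $m^\alpha$ in a given interval of length $O(\sigma2^{-k})$ have mass $O(2^{-k})$.

*Proof.* (a) For $j=0$, use (8) and (W1). For $j\ge1$, the mass is at most $\sum_F\omega\,(q-q_{j-1})$. Over a pair of $(j-1)$-cells, $y'-y$ varies by at most $\rho=\sigma2^{2-j}$, and by (7) the mass $\omega$ varies by a factor $1+O(2^{-j})$. Apply (8) to each of the $2^{O(\lambda)}$ possible profiles, and then Lemma 5 and (W1). This gives the bound
$$O(\ell^{-d/2}2^{-j/4})+O(\ell^{-d/2}2^{-j})+2^{O(\lambda)}\epsilon=O(\sigma^{-d}2^{-j/4}).$$

(b) The first two conditions force a partial sum of norm $\Omega(\lambda^2\sqrt\ell)$. By (W3) this has probability $e^{-\Omega(\lambda^2)}$. For the third condition, after each occurrence of a key the next key is smaller with constant probability. A union bound over the first occurrence of the minimum gives $\Pr[c^\alpha>\lambda^3]\le2^\lambda e^{-\Omega(\lambda^3)}$. Now use (8).

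(c) This follows from (W2) and (8). ∎

The *tag* of a spill consists of its level $j$, the $j$-cells $Q\ni y$ and $Q'\ni y'$, and the values $\lfloor m/\sigma\rfloor$ and $c$. The functions $q_{j-1}$ and $q_j$ do not depend on $(y,y')\in Q\times Q'$. So the triples $(y,y',x)$, with $x=(F,\nu)$, that have a given tag form a product $Q\times Q'\times V$.

Consequently, the configurations with a given sequence of tags form a **product set** in the variables
$$y_1,\dots,y_B,\ x_1,\dots,x_B.$$
Splitting such a set according to a function of one variable yields product sets again.

The *cost* of a spill is its level if it is ordinary, and $\lambda$ if it is exceptional. The tag determines the cost. A configuration is *cheap* if its costs sum to at most $H$, and *expensive* otherwise.

Given $y_0$ and the preceding tags, which determine $\lfloor y_{i-1}/\sigma\rfloor$, the tag of child $i$ can be described in $O(\text{cost}+\log\lambda)$ bits. Since $B\log\lambda=o(\lambda)$, cheap configurations have only $2^{O(H)}$ tag sequences. The tags also fix each child's value $s_i$: either $s_i=\kappa$, or $J=0$ and the tags fix all $y_i$.

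### 5.3 Separating the minima

Take the product set of a cheap tag sequence and split it by the exact value of $y_B$. Then refine it in rounds. Initially all pairs $(i,\alpha)$ are *active*.

After round $k$, the values $\lfloor y_{i-1}^\alpha/2^{J-k}\rfloor$ and $\lfloor m_i^\alpha/2^{J-k}\rfloor$ are fixed on the current part for every active pair. For $k=0$ the tags already ensure this. These values confine $z_i^\alpha$ to an interval $I_i^\alpha$ of length below $3\cdot2^{J-k}$, which is a single point if $k=J$.

Deactivate every pair whose interval is disjoint from all other intervals of the same coordinate. It keeps its interval from then on. Then proceed as follows.

- If no pair is active or $k=J$, the part is *resolved*.
- Otherwise, if more than $H$ refinements have been made on the way to this part, it is *aborted*.
- Otherwise perform round $k+1$. This makes one *refinement* for each active pair, each splitting the part into at most four.

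There are $2^{O(H)}$ parts in total, and all are product sets.

In a resolved part, any two intervals of one coordinate are disjoint or are the same point. So the order of the $z_i^\alpha$, including equalities, is fixed. For each $\alpha$, split once more by the exact values of $y_{i-1}^\alpha$ and $m_i^\alpha$ for one child $i$ with least $z_i^\alpha$. Now the label of $v$ is fixed too, and there are still $2^{O(H)}$ parts.

In a resolved part, (O2) and (O3) each reduce to one call of (O1). Indeed, the order and all multiplicities are known, and a threshold lies in at most one distinct interval.

**Lemma 9.** The aborted configurations have total mass at most $O(B)^B2^{-H/8}$.

*Proof.* For $0\le k<J$, call $(i,\alpha)$ *$k$-near* if $|z_i^\alpha-z_{i'}^\alpha|\le12\cdot2^{J-k}$ for some $i'<i$.

A pair refined in round $k+1$ has an active partner whose interval meets its own. The two minima are within $6\cdot2^{J-k}$ of each other. If the pair is not $k$-near, then its partner comes later and is $k$-near. Two pairs that are not $k$-near cannot share a partner, since the later of the two would then be $k$-near. So the number of refinements in round $k+1$ is at most twice the number of $k$-near pairs.

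Let $G_i$ count the $(\alpha,k)$ for which $(i,\alpha)$ is $k$-near. An aborted configuration has $\sum_iG_i>H/2$.

Fix the spills before child $i$. If $G_i\ge g\ge1$, then $(i,\alpha)$ is $(\lceil g/2\rceil-1)$-near for some $\alpha$. By Lemma 8(c), the spills of child $i$ with this property have mass $O(B2^{-g/2})$. Hence the sum of $\omega\,2^{G_i/4}$ over the spills of child $i$ is $O(B)$. Sum over the children from last to first, and apply Markov's inequality. ∎

### 5.4 The remaining configurations

Aborted and expensive configurations are rare enough that we can afford an explicit index for them.

For each $\alpha$, sort the children by $(z_i^\alpha,i)$. Let $\Sigma_i^\alpha$ be the sum of the multiplicities $c^\alpha$ up to and including child $i$ in this order. The *directory* of a configuration contains:

- the label of $v$;
- the sorted orders, with equalities marked;
- blind tries for the distinct values $z_i^\alpha$ and for the values $\Sigma_i^\alpha$;
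- for each child, $s_i$, its level, and whether it is exceptional;
- for each ordinary child, $c_i$ and $\lfloor y_i/\sigma\rfloor-\lfloor y_{i-1}/\sigma\rfloor$.

A directory has $O(\lambda+B\log\lambda)=O(\lambda)$ bits.

Given the directory, (O1), and access to the $\Sigma_i^\alpha$, we can perform the other two operations in constant time. Operation (O2) is one blind-trie search. For (O3), the children of an interval that attain its least key are consecutive in the sorted order. So counting is a difference of two prefix sums, and selecting is one blind-trie search.

Now assign each configuration to a *piece*, and represent it within the piece by $O(B)$ digits whose radices are fixed by the piece. There are three kinds of pieces.

1. **A resolved part.** The digits are the ranks of the $y_i$ and $x_i$ in their factors.

2. **An aborted part together with a directory occurring in it.** The digits are the same as in kind 1. The tags and the directory determine all $\Sigma_i^\alpha$.

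3. **A directory occurring among expensive configurations.** Child $i$ contributes the following digits:
   - $y_i\bmod\sigma$, with radix $\sigma^d$;
   - if it is exceptional, $\lfloor y_i/\sigma\rfloor$ and $\Sigma_i$, with radix $2^{O(\lambda)}$;
   - the rank of its spill among the spills with the same start, endpoint, level and exceptional status.

   By (7) and Lemma 8, the last radix can be taken to be $O(2^{s_i}\sigma^{-d}2^{-j/4})$ for an ordinary spill of level $j$, and $O(2^{s_i}\epsilon)$ for an exceptional one.

In kind 3, any $\lfloor y_i/\sigma\rfloor$ or $\Sigma_i^\alpha$ is recovered from one digit. Take the value at the last exceptional child up to $i$ in the relevant order, or the initial value if there is none, and add an offset determined by the directory. So in every kind, the piece and $O(1)$ digits determine $y_{i-1}$, $y_i$ and the spill of child $i$.

A piece fixes the label of $v$ and all $s_i$. So all its configurations have the same mass,
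$$\omega^*=2^{-\sum_is_i+f(\tau,y_0)-f(\tau',y_B)}.$$
Define the mass of the piece as $R\omega^*$, where $R$ is the product of its radices. The three kinds have the following total masses.

- Kind 1 has exactly the mass of the resolved configurations.
- Kind 2 has mass at most $2^{O(\lambda)}2^{-H/8}$, by Lemma 9 and the number of directories.
- Kind 3 has mass at most $2^{O(\lambda)}2^{-H/4}$. Indeed, in one piece an ordinary child contributes a factor $O(2^{-j/4})$, an exceptional child contributes $2^{O(\lambda)}\epsilon\le2^{-\lambda/4}$, and the costs sum to more than $H$.

By the choice of $H$, all pieces together have mass at most

$$(1+\epsilon_0)^{|v|-1}+\epsilon_0/2.\tag{9}$$

Their number is $2^{O(H)}$.

### 5.5 Assembling the code

Within a piece, the children's payloads have a fixed total length $M^*$, because their values $g_i$ telescope to $g$ and the $s_i$ are fixed. Moreover,
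$$M^*=\sum_i\max(0,g_i-\kappa)\le\max(0,g-\kappa)=M.$$

Pack the digits into one integer by Lemma 6. The payload of $v$ consists of the children's payloads, followed by the lowest $M-M^*$ bits of this integer. The spill of $v$ is the pair consisting of the piece and the remaining high part of the integer. Its label is the label of the piece. This encoding is injective.

Each spill of the piece has mass $2^{M-M^*}\omega^*$. The piece needs at most $\lceil(1+O(B2^{-\kappa}))R/2^{M-M^*}\rceil$ spills. Rounding up is needed only if $M>M^*$. In that case $s=\kappa$, so rounding adds mass below $2^{1-\kappa}$. The total mass therefore exceeds (9) by at most
$$O(B2^{-\kappa})+2^{O(H)-\kappa}\le\epsilon_0/2,$$
by the choice of $\kappa$. This proves the mass bound.

Any digit can be read in constant time from the spill and the payload. If child $i$ starts at time $\tau_{i-1}$, its payload starts at offset
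$$\lfloor\Phi(\tau_{i-1},y_{i-1})\rfloor-\lfloor\Phi(\tau,y_0)\rfloor-\sum_{i'<i}s_{i'}.$$
This gives (O1), and hence (O2) and (O3). Proposition 7 is proved. ∎

**Queries in a block.** The tree of a block of length at most $L$ has depth $O(1+\log L/\log\lambda)$. Descending to the two ends of an interval with (O1) decomposes it into at most two intervals of siblings per level. Apply (O2) or (O3) to these, and then descend once more to the required leaf. This performs the search and range operations of Lemma 3 in time proportional to the depth.

## 6. Proof of the upper bounds

### 6.1 Two bits of redundancy

Take $\lambda=w$ in the cell-probe model. The whole valid string is then one block. Position 1 has key 0 and needs no storage.

A string is valid exactly when its profile has $m\ge0$. Keep only the root spills with such labels. By (2) and (8),
$$\sum_{\text{kept }u}2^{M(u)}\le N_n+\epsilon\mu^{n-1}.$$

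Pad each payload to length $M'(u)=\max(M(u),\lfloor(n-1)\log\mu\rfloor-2\kappa)$. There are at most $2^{\kappa+2}$ spills, so this adds at most $2^{2-\kappa}\mu^{n-1}$ to the sum. By (1) and $\lambda\ge\log n$, the new sum is at most $2N_n$.

Let $S=\lceil\log N_n\rceil+1$. By Kraft's inequality, the kept spills have a prefix code with lengths $S-M'(u)=O(\kappa)$. Store the codeword followed by the padded payload. This takes $S<\log N_n+2$ bits. The root spill is read with $O(1)$ probes, so queries take $O(1+\log n/\log w)$ probes.

### 6.2 The full trade-off

Let $\lambda=\Theta(w)$ and $L\le\min(n,2^\lambda)$. Cut the string at the multiples of $L$, and around every step that is not short. There are at most $2n$ pops in total, so this gives $b=O(n/L)$ segments. Position 1 and the steps that are not short are single-position segments, stored explicitly. Every other segment is a block, encoded by Proposition 7.

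A block's payload has at most $\log(1/\pi(\text{block}))$ bits. By (2) and (1), all payloads together take at most
$$(n-1)\log\mu=\log N_n+O(\log n)$$
bits. For each segment we store, in $O(1)$ words, its position, initial heights, payload address, root spill, least keys and their multiplicities.

It remains to support operations across segments. A fusion tree [21] on at most $L$ integers takes linear space and answers predecessor queries in time $O(1+\log_wL)$. By bucketing on $\lfloor x/L\rfloor$, the same time suffices for any $O(b)$ integers in $[0,n]$, using $O(n/L)$ words. In particular, we can find the segment containing a position.

**Range operations.** An interval consists of at most two partial segments and a run of whole segments. For every run whose length is a power of two, store the leftmost and rightmost segment attaining its least key. This takes $O(b\log n)$ words and answers the same question for any run in constant time.

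Sort the segments by least key and then by position. Store their ranks and the prefix sums of their multiplicities in this order. The segments attaining the minimum of a run are consecutive in this order. So counting is a subtraction, and selection is a predecessor search followed by a query inside one segment.

**Searches.** We use Jacobson's planarity argument [22]. Consider $\mathsf{NSV}$; the other three queries are symmetric. For each segment, list the other segments that contain the answer to one of its queries. A list has at most $L$ entries.

The arcs $(q,\mathsf{NSV}(q))$ do not cross, because $q<q'<\mathsf{NSV}(q)$ implies $\mathsf{NSV}(q')\le\mathsf{NSV}(q)$. So the lists form an outerplanar graph on the segments and have total length $O(b)$.

Along each list, the least keys strictly decrease with distance. Store them in a fusion tree. If a search fails in its own segment, its answer, if any, lies in the nearest listed segment whose least key is below the threshold. One predecessor search finds that segment.

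Altogether, apart from tables, we obtain
$$\text{redundancy }O(w^2n/L)\qquad\text{and}\qquad\text{query time }O(1+\log L/\log w).$$

**Upper bound in Theorem 1.** Take $\lambda=w$ and $L=\lceil Cw^2n/r\rceil$ for a large constant $C$. If $L\le n$, use the structure just described. Otherwise use Section 6.1, noting that $\log n\le\log L$. In both cases the redundancy is at most $r$ and the time is $O(1+\log(n/r)/\log w)$. ∎

**Proof of Theorem 2.** Take $\lambda=\lfloor\gamma\log n\rfloor$, with the constant $\gamma>0$ small enough that all tables, for all block lengths, fit in $O(\sqrt n)$ bits. Take $L=\min(\lceil\log^{t+2}n\rceil,2^\lambda)$. The query time is $O(t)$, and the redundancy is
$$O\big(n/\log^tn+n^{1-\gamma}\log^2n+\sqrt n\big).\qquad∎$$
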